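\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Sc{{\mathcal S}}
\def\B{{\mathcal B}}
\def\one{{\bf 1}}
\def\ve{\varepsilon}
\def\opt{{\rm opt}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}

\title{\bf On the Power of Randomized Navigation Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robot without a map must reach the center of an $n\times n$ room containing
rectangular obstacles. A path of length $n$ always exists, and it has been known
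since 1992 that the best deterministic strategy travels a distance
$\Theta(n\log n)$ in the worst case. We prove that randomization does not help:
the optimal randomized competitive ratio for this room problem is
$\Theta(\log n)$. The lower bound holds for robots with unlimited vision, and
also for robots that receive $n^{1-\delta}$ bits of advice. For the wall problem,
where the target is a line at distance $n$, we raise the randomized lower bound
from $\Omega(\log n)$ to $(\log n)^{2-o(1)}$. Both proofs use recursive random
scenes, in which every length scale adds to the competitive ratio.
\end{abstract}

\section{Introduction}
\label{s:1}

We study the navigation problems of Papadimitriou and Yannakakis \cite{PY} and of
Blum, Raghavan and Schieber \cite{BRS}. A point robot has to travel in the plane
from a given starting point to a given target. It always knows its own position,
but it learns about the obstacles only while moving. Its performance is measured by
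\begin{equation}\label{ratio}
\hbox{[distance traveled by the robot]}\ \big/\
\hbox{[length of a shortest path to the target]}.
\end{equation}
On the obstacles we make the standard assumption
\begin{itemize}
\item[{\bf (A1)}] {\it The obstacles are finitely many closed rectangles with
disjoint interiors. Their sides are parallel to the axes and have length at least $1$.}
\end{itemize}
Such a family $\Sc$ is called a {\bf scene}. A point is {\bf free} if it lies in the
interior of no obstacle. A free point $p$ {\bf sees} an obstacle if some segment of
free points joins $p$ to that obstacle.

Lengths of paths are Euclidean. It is convenient to measure distances between sets,
and diameters, in the maximum norm. The letters $c,C$ denote positive absolute
constants, whose values may change from line to line.

\begin{definition}\label{d:str}
A {\bf deterministic strategy} assigns to each scene $\Sc$ a path
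$\gamma_\Sc:[0,\infty)\to\R^2$ of free points, which begins at the starting point and
has speed at most $1$, subject to the following condition. If every point
$\gamma_\Sc(\tau)$, $\tau\le\tau_0$, is free in a second scene $\Sc'$ and sees the
same rectangles in both scenes, then $\gamma_{\Sc'}=\gamma_\Sc$ on $[0,\tau_0]$.
A {\bf randomized strategy} is a random deterministic strategy, chosen independently
of the scene.
\end{definition}

\begin{remark}{\rm
In this model the robot learns the exact size and position of a rectangle as soon as
it sees one of its points. A lower bound thus applies also to the usual visual robots,
and to tactile robots, which only detect the obstacles they touch.}
\end{remark}

Call $J(\Sc)\in[0,\infty]$ the first time when the robot reaches the target, and
$\opt(\Sc)$ the length of a shortest free path to the target. In accordance with
(\ref{ratio}), the {\bf competitive ratio} of a strategy is
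$$\sup_\Sc~\frac{\E\,J(\Sc)}{\opt(\Sc)}\,.$$
In \cite{BRS}, navigation between two arbitrary points is reduced to two basic problems.

\medskip
\noindent{\bf (RP) Room Problem.} The obstacles are contained in the square
$[-n/2,n/2]^2$, whose center is free. Starting from a corner of the square, reach the center.

\medskip
\noindent{\bf (WP) Wall Problem.} Starting from the origin, reach the vertical line $x=n$.

\medskip
In the room problem one always has
\begin{equation}\label{optn}
n/\sqrt2~\le~\opt(\Sc)~\le~n.
\end{equation}
Indeed, by sliding along the sides of the obstacles and of the room, one can go from
the center to any corner along a path which is monotone in both coordinates. The
difficulty is to find such a path from the other end. The strategy in \cite{BRS} has
ratio $2^{O(\sqrt{\log n})}$. Bar-Eli, Berman, Fiat and Yan \cite{BBFY} then solved the
deterministic problem. They gave a deterministic tactile strategy with $J=O(n\log n)$,
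and showed that every deterministic strategy, even a visual one, can be forced to
travel a distance $\Omega(n\log n)$. The question whether a randomized strategy can do
better goes back to \cite{BRS}. To our knowledge it has remained open, and even a
constant ratio had not been ruled out.

For the wall problem, randomization does help. The deterministic ratio is
$\Theta(\sqrt n)$ \cite{PY,BRS}, while Berman, Blum, Fiat, Karloff, Ros\'en and Saks
\cite{BBFKRS} found a randomized strategy with ratio $O(n^{4/9}\log n)$.
Our main result shows that no such gain is possible in a room.

\begin{theorem}\label{t:room}
There exist constants $c,S_0>0$ such that, whenever $S_0\le S\le n$, one can find a
random scene for {\bf (RP)}, taking finitely many values, on which every deterministic
strategy satisfies
\begin{equation}\label{main}
\Prob\bigl(J\le c\,n\log S\bigr)~\le~e^{-n/S}.
\end{equation}
\end{theorem}

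A strategy with $b$ bits of advice is a list of $2^b$ deterministic strategies, from
which an oracle who knows the scene selects the best one.

\begin{corollary}\label{c:room}
{\rm (i)} The optimal competitive ratio of randomized strategies for {\bf (RP)} is
$\Theta(\log n)$.

{\rm (ii)} If $b+1\le n/S_0$, every strategy for {\bf (RP)} with $b$ bits of advice has
competitive ratio at least $c\log\bigl(n/(b+1)\bigr)$.
\end{corollary}

\begin{proof}[\bf Proof]
Taking $S=n$ in (\ref{main}), we see that every deterministic strategy has
$\E J\ge \frac c2\, n\log n$ on the random scene. By averaging, as in Yao's principle
\cite{Y}, every randomized strategy satisfies the same bound on some fixed scene. Hence
(i) follows from (\ref{optn}) and the upper bound in \cite{BBFY}. For (ii), take
$S=n/(b+1)$. Since $2^be^{-(b+1)}<1$, there is a scene on which all $2^b$ strategies
have $J>cn\log S$.
\end{proof}

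Our second result concerns the wall problem. Karloff, Rabani and Ravid \cite{KRR}
proved a lower bound $\Omega(\log\log n)$ for randomized navigation. Their problem is
related to the $k$-server problem on $k+1$ equally spaced points of a line, for which
the lower bound was raised to $\Omega(\log k/\log\log k)$ in \cite{BKRS} and to
$\Omega(\log k)$ in \cite{BCR}. As far as we know, no bound beyond $\Omega(\log n)$ was
available for {\bf (WP)}. Unlike a server algorithm, however, the robot must also pay to
find out what its options are. Exploiting this, we prove

\begin{theorem}\label{t:wall}
For all large $n$, every randomized strategy for {\bf (WP)} has competitive ratio at least
$$c\,\frac{(\log n)^2}{(\log\log n)^5}\,.$$
The same bound holds when the target is the single point $(n,0)$.
\end{theorem}

We do not determine the exact order of the randomized ratio for {\bf (WP)}.

\medskip
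The idea behind Theorem~\ref{t:room} is shown in Fig.~\ref{f:split}. The target is
surrounded by a long sequence of rectangular frames, each of which is open at its
corners. Now and then, a whole group of frames is cut short at some distance from the
corners, so that the robot could bypass it by a straight run. To learn whether this is
the case, it must make a trip comparable to the size of the group. Suppose that passing
through a group costs $f$ per unit length, and that a group is cut short with
probability $1/f$. A robot that checks pays an additional constant per unit length. A
robot that does not check wastes an amount of order $f$ with probability $1/f$, which is
again a constant. In either case $f$ grows by a constant at each scale, and there are
about $\log n$ scales.

For Theorem~\ref{t:wall} we offer the robot two parallel lanes, each made of many scaled
copies of a scene with ratio $f$. One lane is cheaper by a small fraction $\ve$. The
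difference is masked by a noise common to both lanes, so that about $\ve^{-2}$ changes of
lane are needed to detect it. Choosing $\ve\approx f^{-1/2}$ raises the ratio to about
$f+\sqrt f$.

Several tools come from earlier work. Staggered bricks are a standard device in lower
bounds for navigation, see \cite{PY,BC}, and the use of small obstacles to block vision
goes back to \cite{BRS}. In both inductions we allow the player to give up by paying a
penalty. This is the ``escape price'' of Bubeck, Coester and Rabani \cite{BCR}, who also
use a recursion with two branches and a gain $\sqrt f$, on graphs resembling the diamond
graph. The masking noise is a variant of the multi-scale random walk of Dekel, Ding,
Koren and Peres \cite{DDKP}. Obtaining bounds on advice from independent repetitions of a
hard instance is a method developed in general form by Mikkelsen \cite{M}.

\medskip
Section~\ref{s:2} shows how to build long walls out of short bricks, and how to keep the
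robot from seeing far. Section~\ref{s:3} contains the key estimate for the room problem,
a lower bound for a game played on a binary tree. In Section~\ref{s:4} we embed this game
in a room and prove Theorem~\ref{t:room}. The two-lane recursion is analyzed in
Section~\ref{s:5}, and Theorem~\ref{t:wall} is deduced in Section~\ref{s:6}.

\section{Walls made of bricks}
\label{s:2}

Let $u\ge2000$ be a multiple of $1000$. The {\bf horizontal bricks} are the rectangles
$$\Big[\big(j+\tfrac r2\big)u+50,~\big(j+1+\tfrac r2\big)u-50\Big]\times[200r,~200r+1],
\qquad j,r\in\Z.$$
They have diameter less than $u$, and mutual distance at least $100$. The {\bf vertical
bricks} are obtained by exchanging the two coordinates.

\begin{lemma}\label{l:cross}
Let $\Sigma$ be a closed horizontal strip of width $u$. Consider a path in $\Sigma$ which
joins the two boundary lines and avoids the interiors of all horizontal bricks contained
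in $\Sigma$. Then its length is at least $u^2/1000$. The same holds for vertical strips
and vertical bricks.
\end{lemma}

\begin{proof}[\bf Proof]
The strip contains at least $u/200-1$ consecutive rows of bricks. The path can meet the
middle line of row $r$ only at an abscissa within $50$ of $ru/2+u\Z$. To get from one
middle line to the next, it must therefore cover a distance at least $u/2-100$. Finally,
$$\Big(\frac u{200}-2\Big)\Big(\frac u2-100\Big)~\ge~\frac u{250}\cdot\frac u4\,.
\qedhere$$
\end{proof}

To limit vision we use a fixed pattern of small rectangles. For $i,j\in\Z$, the {\bf bar}
centered at $(8i+4,8j+4)$ has width $12$ and height $2$ if $i+j$ is even, and width $2$
and height $12$ if $i+j$ is odd. The bars are pairwise disjoint, and none contains the origin.

\begin{definition}\label{d:adm}
Fix a closed rectangle $\Omega$. A family $\B$ of bricks contained in $\Omega$ is
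{\bf admissible} if its members have distance at least $100$ from each other and at least
$3u$ from $\partial\Omega$. The scene $\Sc(\B)$ consists of $\B$, together with all bars
which are contained in $\Omega$ and meet no brick of $\B$.
\end{definition}

The obstacles in $\Sc(\B)$ satisfy {\bf (A1)}. In fact, they are pairwise disjoint and
have integer vertices.

\begin{lemma}\label{l:local}
Let $p$ be a free point of $\Sc(\B)$. Assume that the admissible families $\B,\B'$ have
the same bricks at distance $\le5u$ from $p$. Then $p$ is free in $\Sc(\B')$, and it sees
the same rectangles in both scenes.
\end{lemma}

\begin{proof}[\bf Proof]
{\bf 1.} We first show that every segment of diameter $24$ meets the interior of a bar.
Translate the coordinates so that the bars are centered at the points $(8i,8j)$. By
symmetry we can assume that the slope has absolute value at most $1$. The segment then
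contains points with abscissas $8(i-1)$, $8i$, $8(i+1)$, for some $i$.

Suppose it avoids the interiors of the vertical bars. Then its height at $8i$ is within
$2$ of a number $8j$ with $i+j$ even, and its height at $8(i+1)$ is within $2$ of a number
$8j'$ with $j'\ne j$. So the slope has absolute value at least $1/2$, and the segment
reaches the height $8j$ at an abscissa within $4$ of $8i$. This point is interior to the
horizontal bar centered at $(8i,8j)$.

\step2 Next, consider a segment of diameter $2u$, at distance at least $13$ from the
complement of $\Omega$. We claim that it is not free in $\Sc(\B)$. The open
$13$-neighborhoods of the bricks of $\B$ cut out on it intervals of diameter at most
$u+26$, separated by gaps of at least $74$. Hence some subsegment of diameter $24$ avoids
all these neighborhoods. By step 1 it meets the interior of a bar. Since bars have
diameter $12$, this bar belongs to $\Sc(\B)$.

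\step3 Now let $\sigma$ be a segment starting at $p$, possibly reduced to a point, which
is free in $\Sc(\B)$. We show that it meets the same rectangles in both scenes. Since the
roles of $\B$ and $\B'$ can then be exchanged, this proves the lemma.

If $\sigma$ has distance greater than $12$ from all bricks of $\B\cup\B'$, the claim is
clear. Otherwise $\sigma$ contains a point at distance at least $3u-12$ from the
complement of $\Omega$. By step 2, its diameter is then less than $4u$. Thus the
rectangles meeting $\sigma$ are determined by the bricks at distance at most $4u+12$ from $p$.
\end{proof}

\begin{remark}\label{r:units}{\rm
In Sections \ref{s:4} and \ref{s:6} we take $u$ as the unit of length and of time. Bricks
then have diameter less than $1$, and crossing a complete strip of width $1$ takes time at
least $u/1000$. By Lemma~\ref{l:local} and Definition~\ref{d:str}, the path of a
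deterministic robot up to time $\tau$ is determined by the bricks at distance $\le5$ from
that part of the path.}
\end{remark}

\section{A game on a binary tree}
\label{s:3}

Set
$$f_k~\doteq~1+\frac k6\,.$$
Consider a complete binary tree of height $k$. Each inner node $A$ has a first child $A'$
and a second child $A''$. The nodes are ordered so that $A$ comes first, then the subtree
rooted at $A'$, then the subtree rooted at $A''$. The inner nodes carry independent random
bits $\omega_A\in\{0,1\}$. If $A$ has height $j\ge1$ above the leaves, then
$$\Prob(\omega_A=1)~=~1/f_{j-1}\,.$$
The root has weight $g=1$, and the other weights are defined by
\begin{equation}\label{weights}
g(A')~=~\frac12\,g(A),\qquad\quad
g(A'')~=~\begin{cases}\frac12\,g(A)&\hbox{if }\omega_A=0,\\[1mm]
\frac23\,g(A)&\hbox{if }\omega_A=1.\end{cases}
\end{equation}

A player moves a token, initially placed at the root. We say that a node $B$ is {\bf open}
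while the token lies in the subtree rooted at $B'$. Three moves are allowed.
\begin{itemize}
\item {\bf Advance.} The token goes to the next node in the order. Advancing from a leaf
$A$ costs $g(A)$, while advancing from an inner node is free. Advancing from the last leaf
ends the game.
\item {\bf Query.} The player chooses an open node $B$ not yet queried, pays $g(B)$, and
learns $\omega_B$. If $\omega_B=1$, the token jumps to $B''$.
\item {\bf Stop.} The player pays the penalty $2f_k$, and the game ends.
\end{itemize}
At each moment, the {\bf known bits} are those of the inner nodes which strictly precede
the token, except for the open nodes not yet queried. Each move may depend on the known
bits, and on randomness independent of all the bits.

\begin{lemma}\label{l:tree}
In the game of height $k$, every player pays at least $f_k$ in expectation.
\end{lemma}

\begin{proof}[\bf Proof]
{\bf 1.} For $k=0$ the player pays $1$ or $2$. Let $k\ge1$, assume the result for $k-1$,
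and write $f=f_{k-1}$. Call $A$ the root. We denote by $\Prob_i,\E_i$ probability and
expectation conditioned on $\omega_A=i$, and set $\theta_0=1/2$, $\theta_1=2/3$.

The first stage of the game lasts until the token arrives at $A''$ or the player stops.
Let $F$ be the event that he stops during this stage. Let $U$ be the amount he pays for
leaves and queries in the subtree of $A'$. Finally, let $q$ be the probability that he
queries $A$. This can only happen in the first stage, and until it happens his moves do
not depend on $\omega_A$. Hence $q$ is the same under $\Prob_0$ and $\Prob_1$.

\step2 For a fixed value of $\omega_A$, the first stage is a play of the game of height
$k-1$ on the subtree of $A'$, with all weights halved. If $\omega_A=0$, we ignore a query
of $A$. If $\omega_A=1$, we regard it as a stop. In the halved game the penalty is $f$, so
the inductive assumption yields
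\begin{equation}\label{stage1}
\E_i\,U+f\,\Prob_i(F)+i\,f\,q~\ge~\frac f2\,,\qquad\quad i=0,1.
\end{equation}

\step3 When the token arrives at $A''$, the bits in its subtree are independent of the
past. What remains is a game of height $k-1$ with weights multiplied by $\theta_i$, except
that the penalty is $2f_k\ge 2f\theta_i$. Its conditional expected cost is thus at least
$f\theta_i$. On the event $F$ the player pays the penalty $2f_k\ge f+f\theta_i$. By
(\ref{stage1}), the total payment $P$ satisfies
$$\E_i\,P~\ge~\E_i\,U+q+(f+f\theta_i)\,\Prob_i(F)+f\theta_i\bigl(1-\Prob_i(F)\bigr)
~\ge~\frac f2+f\theta_i+q\,(1-if).$$
We now average over $i$. Since $\Prob(\omega_A=1)=1/f$, the terms containing $q$ cancel, and
$$\E\,P~\ge~\frac f2+f\Big(\frac12+\frac1{6f}\Big)~=~f+\frac16~=~f_k\,.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{t:room}}
\label{s:4}

We construct a scene from $m$ independent copies of the tree. We then show that a robot
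moving toward the center plays the game of Section~\ref{s:3} on each copy, spending time
at least proportional to its payments.

\step1 Let $K\ge18$ be an integer, so that $f_K\ge4$. It will be chosen in step 8. Define
$$L~\doteq~400K\,(9/4)^K,\qquad\qquad \beta~\doteq~\frac{f_KL}{500}\,,$$
and let $u$ be the smallest multiple of $1000$ with $u/1000>\beta$. Assume $n\ge8uL$, and set
\begin{equation}\label{mdef}
m~\doteq~\Big\lfloor\frac n{2uL}\Big\rfloor-1~\ge~\frac n{4uL}\,.
\end{equation}
Until step 8, lengths and times are measured in units of $u$. The room $\Omega$ then
contains the square $[-(m+1)L,(m+1)L]^2$.

Take $m$ independent trees of height $K$, and order their nodes one tree after the other.
To each node $A$ we attach a {\bf block}
$$R_A~=~[x_A,\,x_A+a_A]\times[y_A,\,y_A+b_A].$$
The root of the $i$-th tree has the block $[(m-i)L,\,(m-i+1)L]^2$. If
$R_A=[x,x+a]\times[y,y+b]$, we define (see Fig.~\ref{f:split})
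\begin{equation}\label{split}
\begin{aligned}
R_{A'}~&=~[x+\tfrac a2,\,x+a]\times[y+\tfrac b2,\,y+b],\\[2mm]
R_{A''}~&=~\begin{cases}
[x,\,x+\frac a2]\times[y,\,y+\frac b2]&\hbox{if }\omega_A=0,\\[1mm]
[x,\,x+\frac{4a}9]\times[y,\,y+b]&\hbox{if }\omega_A=1,~a\ge b,\\[1mm]
[x,\,x+a]\times[y,\,y+\frac{4b}9]&\hbox{if }\omega_A=1,~a<b.
\end{cases}
\end{aligned}
\end{equation}
Both blocks are contained in $R_A$. By induction, $a_A/b_A\in\{1,4/9\}$. Moreover,
$\sqrt{a_Ab_A}=L\,g(A)$ by (\ref{weights}), and a side of a child is at least $4/9$ of the
corresponding side of its parent. Therefore
\begin{equation}\label{sides}
\max\{a_A,b_A\}\,\ge\,L\,g(A),\qquad
\min\{a_A,b_A\}\,\ge\,\frac23\,L\,g(A),\qquad
\min\{a_A,b_A\}\,\ge\,400K.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.115]
\fill[gray!20] (18,18) rectangle (36,36);
\fill[gray!20] (0,0) rectangle (18,18);
\foreach \z in {35,31,27,23,17,13,9,5}
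  \draw[thick] (-8,\z) -- ({\z-1},\z) (\z,{\z-1}) -- (\z,-8);
\node at (27,39) {$R_{A'}$};
\node at (14,-12) {$\omega_A=0$};
\begin{scope}[shift={(58,0)}]
\fill[gray!20] (18,18) rectangle (36,36);
\fill[gray!20] (0,0) rectangle (16,36);
\foreach \z in {35,31,27,23}
  \draw[thick] (16.7,\z) -- ({\z-1},\z) (\z,{\z-1}) -- (\z,-8);
\foreach \x/\y in {15.5/35,12/27,8.5/19,5/11}
  \draw[thick] (-8,\y) -- ({\x-1},\y) (\x,{\y-1}) -- (\x,-8);
\node at (27,39) {$R_{A'}$};
\node at (8,39) {$R_{A''}$};
\node at (14,-12) {$\omega_A=1$};
\end{scope}
\end{tikzpicture}
\caption{\small The blocks of the two children of $A$ (shaded), with a sketch of the frames
of their descendants. The robot comes from the upper right. If $\omega_A=1$, the frames
issuing from $R_{A'}$ are cut short, and can be bypassed by running to the left. From
inside $R_{A'}$ the two cases look the same.}
\label{f:split}
\end{figure}

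\step2 If $A$ has depth $d\le K$ in its tree, we set
$$X_A\doteq x_A+a_A-10d,\qquad Y_A\doteq y_A+b_A-10d,$$
$$Q_A\doteq[-X_A,X_A]\times[-Y_A,Y_A],\qquad
Q_A^-\doteq[-X_A+1,X_A-1]\times[-Y_A+1,Y_A-1].$$
Notice that (\ref{sides}) implies
\begin{equation}\label{XY}
X_A~\ge~x_A+10,\qquad\qquad Y_A~\ge~y_A+10.
\end{equation}
The {\bf frame} of $A$ consists of the horizontal bricks contained in
$$\{(x,y)\,;~|x|\le X_A-2,~~Y_A-1\le|y|\le Y_A\},$$
together with the vertical bricks contained in
$$\{(x,y)\,;~X_A-1\le|x|\le X_A,~~|y|\le Y_A-2\}.$$
A brick in the frame of $A$ is {\bf retained} if it has distance at least $1$ from $Q_v$,
for every node $v$ after $A$. Let $\B$ be the family of all retained bricks.

Bricks retained from different frames have distance at least $1$. So do a horizontal and a
vertical brick of the same frame. Moreover, all bricks lie in $[-mL,mL]^2$. Hence $\B$ is
admissible. The random scene in the theorem is $\Sc(\B)$.

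\step3 Fix a deterministic strategy, and let $\gamma=(\gamma_1,\gamma_2)$ be its path. We
say that the robot {\bf has reached the mark} of an inner node $B$ if
\begin{equation}\label{mark}
|\gamma_1|\le x_B+\tfrac{17}{36}\,a_B\quad\hbox{in case }a_B\ge b_B,\qquad\quad
|\gamma_2|\le y_B+\tfrac{17}{36}\,b_B\quad\hbox{in case }a_B<b_B.
\end{equation}
Observe that $\frac{17}{36}=\frac12-\frac1{36}=\frac49+\frac1{36}$. The two cases are
symmetric, and in the estimates below we only write the first one. If $v=B$, or if $v$
lies in the subtree of $B'$, then (\ref{sides}) and (\ref{XY}) give
\begin{equation}\label{far}
X_v-4~\ge~x_B+\frac{a_B}2\,.
\end{equation}

We divide time into $m$ consecutive phases, starting at time $0$. In the $i$-th phase the
game is played on the $i$-th tree, according to the following rules.
\begin{itemize}
\item[(R1)] When the robot reaches the mark of an open node not yet queried, this node is queried.
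\item[(R2)] When the token is at $w$ and the robot comes within distance $4$ of a corner
of $Q_w$, the token advances.
\item[(R3)] When the phase has lasted a time $\beta$, the player stops.
\end{itemize}
Moves which are due at the same instant are made one at a time, with a fixed order of
priority. The phase ends when the game does. During a phase, all bits of the previous trees
are regarded as known.

A node $B$ becomes open only by an advance from $B$. By (\ref{far}), at that time the robot
has not reached its mark. Hence, by (R1) and the continuity of $\gamma$,
\begin{equation}\label{unq}
|\gamma_1|~\ge~x_B+\tfrac{17}{36}\,a_B\qquad
\hbox{as long as $B$ is open and has not been queried.}
\end{equation}

\step4 We claim that the following holds at all times during the $m$ phases.
\begin{itemize}
\item[{\bf (P)}] {\it If the token is at $w$, the robot lies outside $Q_w^-$. Moreover, it
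has distance at least $9$ from $Q_v$ for every node $v$ after $w$. This remains true if the
rectangles $Q_v$ are computed with any other values of the bits which are not yet known.}
\end{itemize}
We first check that the statement about the rectangles $Q_v$ holds whenever the robot is not
in the interior of $Q_w^-$. For any values of the unknown bits, a node $v$ after $w$ falls
into one of three cases.

\smallskip
CASE 1: $v$ is a descendant of $w$. Then $R_v\subset R_w$ and $v$ is deeper than $w$. Hence
$X_v\le X_w-10$ and $Y_v\le Y_w-10$.

\smallskip
CASE 2: $v$ lies in a later tree, or in the subtree of $B''$ for an open node $B$ with
$\omega_B=0$. Then $X_v\le x_w\le X_w-10$ and $Y_v\le y_w\le Y_w-10$.

\smallskip
CASE 3: $v$ lies in the subtree of $B''$ for an open node $B$ with $\omega_B=1$. Then $B$
has not been queried, for otherwise the token would have jumped. Since
$X_v\le x_B+\frac49a_B$, by (\ref{unq}) the distance from the robot to $Q_v$ is at least
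$a_B/36\ge9$.

\smallskip
In the first two cases the distance is at least $9$ as well.

We now prove {\bf (P)} by induction on the moves. When the token arrives at $w$, the robot
is outside $Q_w$. This is clear at time $0$, and afterwards it follows from {\bf (P)} for
the previous position of the token. Suppose that the robot touches $Q_w^-$ while the token
is still at $w$. Consider the arc of $\gamma$ which ends at the first such time, and begins
at the last previous visit to $\partial Q_w$.

By (R2), this arc has distance at least $4$ from the corners of $Q_w$. So it stays in one of
the four side strips, say in $[-X_w+4,X_w-4]\times[Y_w-1,Y_w]$, and it crosses this strip.
As shown above, the arc has distance at least $9$ from all later rectangles. Consequently,
every horizontal brick contained in $\R\times[Y_w-1,Y_w]$ that meets the arc belongs to the
frame of $w$ and is retained. By Lemma~\ref{l:cross}, the arc takes a time at least
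$u/1000>\beta$. This contradicts (R3), and proves {\bf (P)}.

\step5 We now show that (R1)--(R3) define a legitimate player. While the token is at $w$,
the known bits determine the blocks of $w$ and of all earlier nodes. Indeed, $R_v$ depends
only on the bits of those nodes $B$ for which $v$ lies in the subtree of $B''$. If $v$ does
not come after $w$, such a node $B$ precedes $w$ and is not open.

By {\bf (P)}, a brick at distance $\le5$ from the robot has distance at least $3$ from all
later rectangles, whatever the unknown bits are. So it belongs to no later frame, and no
later rectangle prevents it from being retained. Whether it belongs to $\B$ is therefore
decided by the known bits.

A known bit remains known. By Remark~\ref{r:units}, changing the bits which are unknown just
before a given move does not change the path up to the time of that move, and hence does not
change the move. In particular, the $i$-th phase depends only on the first $i$ trees.
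Conditioned on the first $i-1$ trees, it is a play of the game in Section~\ref{s:3}.

\step6 Next, we bound the payments made in one phase. Let $\tau_1,\ldots,\tau_r$ be the times
of the advances, made from the nodes $v_1,\ldots,v_r$. Let $\tau_{r+1}$ be the end of the
phase. Before the first advance no node is open, so there are no queries.

Let $B$ be queried after the $j$-th advance and before any further advance. Then either
$v_j=B$, or $v_j$ lies in the subtree of $B'$. By (R2) and (\ref{far}), we have
$|\gamma_1(\tau_j)|\ge x_B+a_B/2$. Since the robot reaches the mark of $B$ by time
$\tau_{j+1}$, it follows that
$$\tau_{j+1}-\tau_j~\ge~\frac{\max\{a_B,b_B\}}{36}~\ge~\frac{L\,g(B)}{36}\,.$$
All such nodes $B$ lie on the branch from the root to $v_j$. Along a branch each weight is at
most $2/3$ of the previous one, so their weights add up to at most three times the largest.
These queries thus cost at most $108\,(\tau_{j+1}-\tau_j)/L$.

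Now let $v=v_j$ be a leaf, with $j<r$. The node $w=v_{j+1}$ lies in the subtree of $B''$, for
some $B$ such that $v$ lies in the subtree of $B'$. By (\ref{split}), either $X_w\le x_v$ or
$Y_w\le y_v$. Using (R2) and (\ref{sides}), we obtain
$$\tau_{j+1}-\tau_j~\ge~\min\{a_v,b_v\}-10K-8~\ge~\frac12\min\{a_v,b_v\}
~\ge~\frac{L\,g(v)}3\,.$$
Finally, the last advance costs at most $1$. Apart from the penalty, the payments in one phase
are therefore at most
\begin{equation}\label{pay}
\frac{111\,\beta}L+1~=~\frac{111}{500}\,f_K+1~\le~\frac{f_K}2\,.
\end{equation}

\step7 Let $p_i$ be the probability that the $i$-th phase ends with a stop, conditioned on the
first $i-1$ trees. Lemma~\ref{l:tree} and (\ref{pay}) yield $f_K\le f_K/2+2f_K\,p_i$. Hence
$p_i\ge1/4$. By the Azuma--Hoeffding inequality, applied to martingale differences lying in
intervals of length $1$, the number $\nu$ of phases ending with a stop satisfies
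\begin{equation}\label{azuma}
\Prob(\nu\le m/8)~\le~\exp\Big(-\frac{2(m/8)^2}m\Big)~=~e^{-m/32}.
\end{equation}
Each of these phases lasts a time $\beta$. The target belongs to every $Q_w^-$, so by {\bf (P)}
it is not reached during the $m$ phases.

\step8 Returning to the original units, we have $J\ge u\beta\nu$. From (\ref{mdef}) and
(\ref{azuma}) we conclude
$$\Prob\Big(J\le\frac{f_K\,n}{16000}\Big)~\le~e^{-n/S_K},\qquad\hbox{where}\quad
S_K\doteq128\,uL.$$
The numbers $S_K$ increase to infinity. Since $u\le Cf_KL$ and $(9/4)^2<6$, they satisfy
$S_K\le C\,6^K$. Define $S_0\doteq S_{18}$. Given $S_0\le S\le n$, let $K\ge 18$ be the largest
integer with $S_K\le S$. Then $n\ge8uL$, as required in step 1. Moreover $S<C\,6^{K+1}$, so that
$f_K\ge c\log S$. This proves (\ref{main}).
\qed

\section{Crossing an array of columns}
\label{s:5}

In this section we study an idealized wall problem, in which only vertical motion is paid for.

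An {\bf array} is a sequence $H=(H_1,\ldots,H_N)$ of finite nonempty subsets of $\R$. We think
of $H_j$ as the set of holes in the $j$-th column, which separates corridor $j-1$ from corridor
$j$. Define
$$\opt(H)~\doteq~\min\Big\{\sum_{j=1}^{N-1}|y_{j+1}-y_j|\,;~~y_j\in H_j\Big\}.$$
A {\bf walker} starts in corridor $0$ at height $0$, and wants to reach corridor $N$. He can
change his height continuously, paying the distance covered. At a height $y\in H_j$ he can
cross column $j$ for free, in either direction. When he is at height $y$, he learns the holes in
$[y-1,y+1]$ of the columns adjacent to his corridor. His decisions depend on what he has learned
and on an independent random seed.

\begin{definition}\label{d:type}
Let $3\le N\le\mu\le a$. A random array with $N$ columns has {\bf type} $(N,\mu,a)$ if
\begin{itemize}
\item[(i)] $H_1=H_N=\{0\}$, all holes lie in $[0,a]$, and the law of $H$ is invariant under
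reversal of the order of the columns.
\item[(ii)] $\E\,\opt(H)\le\mu$.
\item[(iii)] Every walker pays at least $a$ in expectation, even if he is allowed to stop at any
time by paying the penalty $2a$. A walker who neither arrives nor stops pays $+\infty$.
\end{itemize}
\end{definition}

For example, the array $(\{0\},\{2\},\{0\})$ has type $(3,4,4)$. Our aim is to make the ratio
$a/\mu$ large.

\subsection{Two noisy sequences}

We need a version of the lower bound in \cite{DDKP} for bandits with switching costs. Since a
walker can move backward, and can inspect both lanes at the same place, that result does not
apply directly. We give a complete proof.

Let $T=2^h$, and set
$$\sigma~\doteq~\frac1{10h}\,,\qquad\qquad\ve~\doteq~\frac{T^{-1/3}}h\,.$$
An {\bf entry} is a pair $e=(t,i)\in\{1,\ldots,T\}\times\{1,2\}$. A dyadic interval is a subset
of $\{1,\ldots,T\}$ of the form $\{q2^j+1,\ldots,(q+1)2^j\}$. Take independent centered Gaussian
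variables with variance $\sigma^2$: one variable $\zeta_I$ for each dyadic interval, and one
variable $\xi_e$ for each entry. Independently, let $\chi$ be uniform in $\{1,2\}$. Define
\begin{equation}\label{lam}
W_t\doteq\sum_{I\ni t}\zeta_I,\qquad
\lambda_{t,i}\doteq2+W_t+\xi_{t,i}+\ve\,\one_{\{i\ne\chi\}},\qquad
\ell_e\doteq\min\bigl\{3,\max\{1,\lambda_e\}\bigr\}.
\end{equation}
By symmetry, $\E\,\ell_{t,\chi}=2$.

An {\bf observer} opens entries one at a time, in any order, and learns the values $\lambda_e$ of
the opened entries. His choices, including when to finish, depend on these values and on an
independent seed. We require that the final set $O$ of opened entries contain at least one of
$(t,1)$, $(t,2)$, for every $t$. Call $M$ the number of maximal intervals of the set
$\{t\,;~(t,1)\in O\}$.

\begin{lemma}\label{l:noise}
There exists $h_0$ such that, for $h\ge h_0$, every observer satisfies
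\begin{equation}\label{regret}
\E\Big[\sum_{e\in O}\ell_e+M\Big]~\ge~2T+\frac{T^{2/3}}{10^4\,h}-1.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
{\bf 1.} Call $t$ double if both $(t,1)$ and $(t,2)$ are opened. Let $D$ be the number of double
indices, and $V$ the number of opened entries $(t,i)$ with $i\ne\chi$. Then
$$\sum_{e\in O}\lambda_e~=~\sum_{t=1}^T(2+W_t)+\sum_{t~{\rm double}}(2+W_t)
+\sum_{e\in O}\xi_e+\ve V.$$
The event $\{e\in O\}$ does not depend on $\xi_e$, so the sum of the $\xi_e$ has mean zero.
For large $h$ we have
$$2+W_t\ge1-\big(|W_t|-\tfrac12\big)^+,\qquad\quad
\ell_{t,i}\ge\lambda_{t,i}-\big(|W_t+\xi_{t,i}|-\tfrac12\big)^+.$$
Each of the $3T$ Gaussian variables $G$ in these error terms has variance
$s^2\le(h+2)\sigma^2\le1/(50h)$. Hence $\E(|G|-\frac12)^+\le4s^2e^{-1/(8s^2)}\le e^{-6h}$, and
we obtain
\begin{equation}\label{sum}
\E\sum_{e\in O}\ell_e~\ge~2T+\E D+\ve\,\E V-1.
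\end{equation}

\step2 Let $P_i$ be the law, given $\chi=i$, of the seed together with the sequence of opened
entries and their values. We estimate the relative entropy ${\rm KL}(P_1\|P_2)$. The standard
facts used here can be found in \cite{CT}.

For a fixed set $O$ of entries, let $\kappa(O)$ be the relative entropy between the laws of
$(\lambda_e)_{e\in O}$ given $\chi=1$ and given $\chi=2$. These are Gaussian laws with the same
covariance. Given the values on $O$, the two conditional laws of a further $\lambda_e$ are thus
Gaussian with the same variance, and the difference of their means does not depend on the given
values. So their relative entropy is the constant $\kappa(O\cup\{e\})-\kappa(O)$. The observer
selects each entry as a function of the seed and of the earlier values. By the chain rule these
increments telescope, and
\begin{equation}\label{chain}
{\rm KL}(P_1\|P_2)~=~\E\bigl[\kappa(O)\,\big|\,\chi=1\bigr].
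\end{equation}

\step3 To bound $\kappa(O)$, write $\{t\,;~(t,1)\in O\}$ as a disjoint union of at most $2hM$
dyadic intervals. Subtract $2\ve$ from $\zeta_I$ for each of these intervals, add $\ve$ to
$\zeta_{\{1,\ldots,T\}}$, and add $2\ve$ to $\xi_{t,2}$ for each double $t$. This changes
$\lambda_{t,1}$ by $-\ve$ for all $(t,1)\in O$, and $\lambda_{t,2}$ by $+\ve$ for all
$(t,2)\in O$. On $O$, it therefore turns the law for $\chi=2$ into the law for $\chi=1$.

Shifting independent Gaussians of variance $\sigma^2$ by a vector of Euclidean norm $\rho$
produces relative entropy $\rho^2/2\sigma^2$. Since relative entropy does not increase under maps,
\begin{equation}\label{kappa}
\kappa(O)~\le~\frac{\ve^2}{2\sigma^2}\,(1+8hM+4D)~\le~50\,T^{-2/3}\bigl(1+8h(M+D)\bigr).
\end{equation}

\step4 If $\E[M+D]\ge T^{2/3}/(10^4h)$, then (\ref{regret}) follows from (\ref{sum}). Otherwise,
the expectation of $M+D$ given $\chi=1$ is at most $2T^{2/3}/(10^4h)$. For large $h$,
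(\ref{chain}) and (\ref{kappa}) then give ${\rm KL}(P_1\|P_2)\le1/2$. By Pinsker's inequality,
$|P_1(F)-P_2(F)|\le1/2$ for every event $F$.

Let $F$ be the event that at least $T/2$ entries $(t,2)$ are opened. On its complement, at least
$T/2$ entries $(t,1)$ are opened. Therefore
$$\ve\,\E V~\ge~\frac{\ve T}2\cdot\frac{P_1(F)+1-P_2(F)}2~\ge~\frac{\ve T}8
~=~\frac{T^{2/3}}{8h}\,,$$
and (\ref{regret}) again follows from (\ref{sum}).
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{l:rec}
Assume that there is a random array of type $(N,\mu,a)$, and set $f=a/\mu$. Let $T=2^h$ satisfy
\begin{equation}\label{Tcond}
h\ge h_0\,,\qquad\qquad\frac{T^{2/3}}{10^4\,h}~\ge~120f+21.
\end{equation}
Then there is a random array of type
$$(N',\mu',a')~=~\bigl(TN+2,~~2T\mu+60a,~~(2T+120f)\,a\bigr).$$
\end{lemma}

\begin{proof}[\bf Proof]
{\bf 1.} Let $\ell_e$ be as in (\ref{lam}). For each entry $e$, take a copy $H^e$ of the given
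array, independent of everything else. The new array begins and ends with the column $\{0\}$.
In between there are $T$ {\bf rounds} of $N$ columns each. The $j$-th column of round $t$ is
$$\ell_{t,1}H_j^{t,1}~\cup~\bigl(30a+\ell_{t,2}H_j^{t,2}\bigr).$$
The $N-1$ corridors between the columns of a round are called its inner corridors.

Clearly $N'\le\mu'\le a'$. All holes lie in $[0,33a]\subset[0,a']$, and the law of $(\ell_{t,i})$
is invariant under $t\mapsto T+1-t$. Hence (i) holds. A path that uses only the copies
$H^{t,\chi}$ gives (ii), because $\E\,\ell_{t,\chi}=2$.

\step2 To prove (iii), consider a walker with finite expected payment. Define the two zones
$$Z_1\doteq(-\infty,\,3a+1],\qquad\qquad Z_2\doteq[30a-1,\,+\infty).$$
The walker is in {\bf lane} $i$ if $Z_i$ is the zone he visited last. Let $\nu$ be the number of
changes of lane. Each of them requires a distance at least $27a-2\ge26a$, traveled outside the
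zones. They divide the walk into $\nu+1$ {\bf sojourns}.

The entry $(t,i)$ is {\bf opened} at the first time when the walker is in lane $i$ and in an inner
corridor of round $t$. Until then he learns nothing from the copy $\ell_{t,i}H^{t,i}$. Indeed, its
holes can be detected only from $Z_i$, and its first and last columns are not random. Call $O_0$
the set of opened entries.

\step3 With each $e=(t,i)\in O_0$ we associate a {\bf trial}. If $e$ is opened by a change of
lane, the trial fails at once. Otherwise the walker has just entered round $t$, through the hole
in $Z_i$ of its first or last column. The trial then lasts until he crosses the column at the
opposite end, in which case it succeeds, or until the sojourn ends, in which case it fails. Let
$U_e$ be the distance traveled during the trial within $Z_i$, in the inner corridors of round $t$.

Condition on the seed and on all random variables other than $H^e$. This determines whether $e$
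is opened, and how. We claim that, if it is opened, the conditional expectation satisfies
\begin{equation}\label{trial}
\E\bigl[U_e+2a\,\ell_e\,\one_{\{\text{the trial fails}\}}\bigr]~\ge~a\,\ell_e\,.
\end{equation}
This is trivial if the trial fails at once. In the other case we construct a walker for $H^e$.
Project the height onto $Z_i$, subtract $30a$ if $i=2$, and divide by $\ell_e$. Reverse the order
of the columns if the round was entered from the right. While the original walker is outside the
round, having left through the hole by which he entered, the new one waits in corridor $0$ at
height $0$. If the trial fails, he stops. Since $\ell_e\ge1$, he learns all the information about
$H^e$ needed to simulate the original walker. Thus (\ref{trial}) follows from (i) and (iii) for
the given array.

\step4 The rounds whose inner corridors are visited during one sojourn form an interval. A trial
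of this sojourn can fail only in the round where the sojourn begins, or in one of the two extreme
rounds of the interval. So at most $3(\nu+1)$ trials fail. Summing (\ref{trial}) and using
$\ell_e\le3$, we see that the expected distance traveled is at least
\begin{equation}\label{dist}
a\,\E\sum_{e\in O_0}\ell_e-18a\,(\E\nu+1)+26a\,\E\nu.
\end{equation}

If the walker arrives, he has opened an entry in every round. If he stops, the rounds with no
opened entry form a final interval. We then open the entries $(t,1)$ in all these rounds. For
these extra entries one has $a\sum\ell_e\le3aT\le2a'$, which is covered by the penalty. Call $O$
the resulting set of entries.

Regarding the copies $H^e$ as part of the seed, we have obtained an observer. Each sojourn, and
the final completion, contributes at most one interval to $\{t\,;~(t,1)\in O\}$. Hence
$M\le\nu+2$. By (\ref{dist}), Lemma~\ref{l:noise} and (\ref{Tcond}), the expected total payment
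is at least
$$a\,\E\Big[\sum_{e\in O}\ell_e+M\Big]-20a~\ge~a\Big(2T+\frac{T^{2/3}}{10^4\,h}-21\Big)
~\ge~a'.\qedhere$$
\end{proof}

\begin{corollary}\label{c:array}
For every sufficiently large $A$ there is a random array of type $(N,\mu,a)$ with
$$a\le A,\qquad\qquad\frac a\mu~\ge~c\,\frac{(\log A)^2}{(\log\log A)^5}\,.$$
\end{corollary}

\begin{proof}[\bf Proof]
Start from the array of type $(3,4,4)$ and apply Lemma~\ref{l:rec} repeatedly, always with the
smallest $T$ satisfying (\ref{Tcond}). Then $120f\le T\le C(f\log2f)^{3/2}$. At each step we have
$a'\le3Ta$, while the new ratio is
$$\frac{a'}{\mu'}~=~f+\frac{30f^2}{T+30f}~\ge~f+\frac{c\sqrt f}{(\log2f)^{3/2}}\,.$$
Hence at most $C\,2^{j/2}(j+1)^{3/2}$ steps start with $2^j\le f<2^{j+1}$. Each of them increases
$\log a$ by at most $C(j+1)$. For $k\ge1$, the first array with $a/\mu\ge2^k$ thus satisfies
$\log a\le C\,2^{k/2}k^{5/2}$. It remains to choose the largest $k$ for which this bound does not
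exceed $\log A$.
\end{proof}

\section{Proof of Theorem~\ref{t:wall}}
\label{s:6}

\noindent{\bf 1.} Let $H$ be the random array of type $(N,\mu,a)$ given by
Corollary~\ref{c:array} with $A=\sqrt n/1000$. Let $u$ be the largest multiple of $1000$ with
$u\le n/(40\mu)$. Since $n/(40\mu)\ge25000\,a$, we have
\begin{equation}\label{uw}
\frac u{1000}~>~12a,\qquad\qquad 40\mu~\le~\frac nu~\le~80\mu.
\end{equation}
Taking $u$ as the unit of length and time, define
$$\Omega~\doteq~[0,\,n/u]\times[-21a-3,~21a+3].$$
For $j=1,\ldots,N$, take the vertical bricks contained in $[20j,20j+1]\times[-21a,21a]$ which
have distance greater than $2$ from all the points $(20j,20y)$, $y\in H_j$. Since $N\le\mu$,
together they form an admissible family $\B$. The random scene $\Sc=\Sc(\B)$ takes finitely many
values.

\step2 Choose holes $y_j\in H_j$ which attain $\opt(H)$. Consider the polygonal line from $(0,0)$
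to $(n/u,0)$ that crosses the $j$-th strip horizontally at height $20y_j$, and moves vertically
only along the lines $x=20j+10$. It meets no brick, and has length $n/u+20\,\opt(H)$.

In the original units, the number of bars that it meets is at most a constant times its length.
Each of these bars can be avoided by a detour along its boundary, of length at most $28$.
Therefore, in the original units and for both targets,
\begin{equation}\label{optw}
\E\,\opt(\Sc)~\le~C\,u\,\mu.
\end{equation}

\step3 Fix a deterministic strategy, with path $\gamma=(\gamma_1,\gamma_2)$ in units of $u$. We
define a walker for $H$, who follows the robot up to time $12a$. His height is $\gamma_2/20$. He
starts in corridor $0$, and passes from corridor $j$ to an adjacent corridor $j'$ when the robot
reaches the line $x=20j'+10$.

To describe how this is done, let $d\ge20$ be the time elapsed since the previous change of
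corridor, or since the start. During this time the robot has crossed the strip of the column $k$
between the two corridors. By (\ref{uw}) and Lemma~\ref{l:cross}, it has met the interior of a
vertical brick which is contained in this strip and is missing from $\B$. Since
$|\gamma_2|\le12a$, this brick was removed because of a hole. So the robot has passed within
distance $3$ of a point $(20k,20y)$ with $y\in H_k$, and the walker has learned this hole. He now
goes to height $y$, crosses the column, and returns to the height $\gamma_2/20$. Including the
cost of following the robot, in this time interval he pays at most
$$\frac d{20}+\frac{2(d+3)}{20}~\le~\frac d6\,.$$

While the walker is in corridor $j$, the bricks at distance $\le5$ from the robot belong to the
adjacent columns. Their presence depends only on the holes $y$ with $|20y-\gamma_2|\le8$, which he
knows. By Remark~\ref{r:units}, he can therefore simulate the robot, and he is a legitimate walker.

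\step4 If the walker has not reached corridor $N$ by time $12a$, he stops and pays the penalty
$2a=12a/6$. The robot must cross the line $x=20N+10$ before reaching either target. In all cases,
the total payment of the walker is thus at most one third of the arrival time of the robot. By
Definition~\ref{d:type}, in the original units we obtain
\begin{equation}\label{algw}
\E\,J(\Sc)~\ge~3\,u\,a.
\end{equation}
By averaging, (\ref{algw}) holds for randomized strategies as well. If such a strategy has
competitive ratio $\rho$, then $\E J(\Sc)\le\rho\,\E\,\opt(\Sc)$. Combining (\ref{optw}),
(\ref{algw}) and Corollary~\ref{c:array}, we conclude
$$\rho~\ge~c\,\frac a\mu~\ge~c\,\frac{(\log n)^2}{(\log\log n)^5}\,.$$
This completes the proof. \qed

\end{document}
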